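# Holonomicity of relative characters by contraction to a Borel subalgebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aizenbud, Gourevitch and Minchenko proved that relative characters attached to two spherical subgroups of a real reductive group are holonomic. We give a short elementary proof of this theorem and of the dimension formula behind it. A one-parameter subgroup contracts the annihilator of a spherical subalgebra into a Borel subalgebra, where the required bound follows from the Bruhat decomposition. The proof does not use the Springer resolution, Steinberg's dimension formula or symplectic geometry. It also applies to linear subspaces that do not come from subgroups.

## 1. Introduction

### The theorems

Let $G$ be a connected reductive group over a field of characteristic zero, and let $\mathcal N\subset\mathfrak g^*$ be the nilpotent cone. An algebraic subgroup $H$ is *spherical* if, over the algebraic closure, it has an open orbit on the flag variety. The definition in [AGM] asks for finitely many orbits, which implies that one is open.

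Suppose first that $G$ and two spherical subgroups $H_1,H_2$ are defined over $\mathbb R$. Let $\pi$ be a smooth admissible Fréchet representation of $G(\mathbb R)$ of moderate growth. As usual, this includes finite generation of the underlying Harish-Chandra module. Let $\hat\pi$ be its smooth contragredient. For arbitrary characters $\chi_i$ of $\mathfrak h_i$, take
$$\phi_1\in(\pi^*)^{\mathfrak h_1,\chi_1},\qquad \phi_2\in(\hat\pi^*)^{\mathfrak h_2,\chi_2}.$$
The *relative character* is the tempered distribution
$$\xi(f)=\langle\phi_1,\pi(f)\phi_2\rangle,\qquad f\in\mathcal S(G(\mathbb R)).$$
Its singular support $\operatorname{SS}(\xi)\subset T^*G$ is the common zero set of the principal symbols of the algebraic differential operators annihilating $\xi$.

**Theorem A** ([AGM, Theorem A]). *The relative character is holonomic: if $\xi\neq0$, then $\dim\operatorname{SS}(\xi)=\dim G$.*

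The core of Theorem A is the following statement.

**Theorem B** ([AGM, Theorem B]). *Over any field of characteristic zero, if $H_1,H_2\subset G$ are spherical, then*
$$S=\{(g,\alpha)\in G\times\mathcal N:\ \langle\alpha,\mathfrak h_1\rangle=0,\ \langle\alpha,\operatorname{Ad}(g)\mathfrak h_2\rangle=0\}$$
*has dimension $\dim G$.*

### Previous proofs

The original proof [AGM] uses the Springer resolution to compare $S$ with the conormal bundles of the finitely many $H_i$-orbits on the flag variety. It then applies Steinberg's formula [St, Theorem 4.6] for the dimension of Springer fibres. That formula is equivalent to
$$\dim(\mathcal O\cap\mathfrak n)=\tfrac12\dim\mathcal O$$
for all nilpotent orbits $\mathcal O$, where $\mathfrak n$ is the Lie algebra of a maximal unipotent subgroup. The inequality "$\le$" is easy. The proof in [AGM] needs the hard inequality "$\ge$".

W.-W. Li [Li, §3] gave a second proof. He shows that $\mathcal O\cap\mathfrak h^\perp$ is isotropic for the Kirillov–Kostant–Souriau form and deduces holonomicity. The proof applies a symplectic criterion of Ginzburg twice, again with the help of the Springer resolution. Li also proves regularity under a hypothesis on the $\chi_i$. Isotropy and regularity are not part of Theorems A and B, and we do not reprove them.

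Aizenbud and Gourevitch [AG] isolated the inequality
$$\dim(\mathcal O\cap\mathfrak h^\perp)\le\tfrac12\dim\mathcal O\tag{1}$$
as a sufficient condition for holonomicity, and studied it beyond the spherical case.

### What is new

We prove (1) by contracting $\mathfrak h^\perp$ into a Borel subalgebra (Lemma 3). After this contraction only the *easy* inequality "$\le$" is needed, and we prove it in a few lines (Lemma 2).

Both earlier proofs pass through the geometry of the $H$-orbits on the flag variety. Ours uses only one linear fact about $H$, namely that $\mathfrak h+\mathfrak b^-=\mathfrak g$ for some Borel subalgebra $\mathfrak b^-$. It therefore proves a statement about linear subspaces (Theorem C below), for which there are no orbits or conormal bundles to work with. To my knowledge, this proof and this generalization are new.

Lemmas 1 and 2 are standard counts; compare [St] and [AG]. Degeneration is a classical tool for spherical subgroups, used by Brion [Br] and Vinberg [Vi]. Panyushev and Yakimova [PY, Theorem 2.2] use a related degeneration to bound linear subspaces *contained in* a nilpotent orbit closure.

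## 2. Notation and standard facts

Dimension is unchanged by field extension, so for Theorem B we may assume that the ground field is algebraically closed. Varieties may be reducible, and $\dim\varnothing=-\infty$.

Fix an embedding $G\subset GL(V)$. Identify $\mathfrak g^*$ with $\mathfrak g$ by a nondegenerate invariant symmetric form, and write $gx$ for $\operatorname{Ad}(g)x$. Then $\mathcal N$ is the set of elements of $\mathfrak g$ that are nilpotent on $V$. For a Borel subalgebra $\mathfrak b$ with $\mathfrak n=[\mathfrak b,\mathfrak b]$, we have
$$\mathfrak b^\perp=\mathfrak n=\mathcal N\cap\mathfrak b.$$

Besides the root space decomposition, we use four textbook facts.

* **(F1)** If $X\to Y$ is a surjective morphism all of whose fibres have dimension $e$, then $\dim X=\dim Y+e$.
* **(F2)** (Krull.) On an irreducible variety of dimension $m+1$, the zero set of a nonzero regular function is empty or has dimension $m$.
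* **(F3)** (Bruhat.) A Borel subgroup $B$ has finitely many double cosets $BgB$ in $G$.
* **(F4)** $G$ has finitely many orbits on $\mathcal N$.

For completeness, the appendix recalls the short proof of (F4).

## 3. Proof of Theorem B

For linear subspaces $W_1,W_2\subset\mathfrak g$, put
$$\Sigma(W_1,W_2)=\{(g,x)\in G\times\mathcal N:\ x\in W_1,\ g^{-1}x\in W_2\}.$$
Call a subspace $W$ *transverse* if $W\cap\mathfrak n^-=0$, where $\mathfrak n^-=[\mathfrak b^-,\mathfrak b^-]$ for some Borel subalgebra $\mathfrak b^-$ that may depend on $W$.

**Theorem C.** *If $W_1$ and $W_2$ are transverse, then $\dim\Sigma(W_1,W_2)=\dim G$.*

This contains Theorem B, because $S=\Sigma(\mathfrak h_1^\perp,\mathfrak h_2^\perp)$. Indeed, if the $H$-orbit of $\mathfrak b^-$ in the flag variety is open, then $\mathfrak h+\mathfrak b^-=\mathfrak g$. Taking orthogonal complements gives $\mathfrak h^\perp\cap\mathfrak n^-=0$.

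In the three lemmas below, $\mathcal O$ is a nilpotent orbit, and $\Sigma_{\mathcal O}(W_1,W_2)$ is the part of $\Sigma(W_1,W_2)$ on which $x\in\mathcal O$.

**Lemma 1.** *For any subspaces $W_1,W_2$,*
$$\dim\Sigma_{\mathcal O}(W_1,W_2)=\dim G+\dim(\mathcal O\cap W_1)+\dim(\mathcal O\cap W_2)-\dim\mathcal O.$$

*Proof.* The map $(g,x)\mapsto(x,g^{-1}x)$ sends $\Sigma_{\mathcal O}(W_1,W_2)$ onto $(\mathcal O\cap W_1)\times(\mathcal O\cap W_2)$. Each fibre is a coset of the stabilizer of a point of $\mathcal O$, so it has dimension $\dim G-\dim\mathcal O$. Apply (F1). ∎

**Lemma 2.** *For any Borel subgroup $B$, we have $\dim(\mathcal O\cap\mathfrak n)\le\frac12\dim\mathcal O$.*

*Proof.* The fibre of $\Sigma(\mathfrak n,\mathfrak n)\to G$ over $g$ is
$$\mathfrak n\cap g\mathfrak n=(\mathfrak b+g\mathfrak b)^\perp.$$
The space $\mathfrak b+g\mathfrak b$ is the tangent space of $BgB$ at $g$, right-translated to the identity. So the fibre has dimension $\dim G-\dim BgB$. By (F1), the part of $\Sigma(\mathfrak n,\mathfrak n)$ over each double coset has dimension $\dim G$. By (F3), $\dim\Sigma(\mathfrak n,\mathfrak n)=\dim G$. Lemma 1 with $W_1=W_2=\mathfrak n$ now gives $2\dim(\mathcal O\cap\mathfrak n)-\dim\mathcal O\le0$. ∎

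**Lemma 3.** *If $W$ is transverse, then $\dim(\mathcal O\cap W)\le\frac12\dim\mathcal O$.*

*Proof.* Choose $\mathfrak b^-$ with $W\cap\mathfrak n^-=0$, and an opposite Borel subalgebra $\mathfrak b$, so that $\mathfrak g=\mathfrak b\oplus\mathfrak n^-$. Put $d=\dim\mathcal O$ and
$$C=\{x\in\mathcal N:\ \operatorname{rank}(\operatorname{ad}x)\le d\}.$$
This is a closed $G$-stable cone. It is the union of the nilpotent orbits of dimension at most $d$, so it contains $\mathcal O$. By (F4) and Lemma 2,
$$\dim(C\cap\mathfrak b)=\dim(C\cap\mathfrak n)\le d/2.$$
It therefore suffices to prove
$$\dim(C\cap W)\le\dim(C\cap\mathfrak b).\tag{2}$$

Enlarging $W$, we may assume that $\mathfrak g=W\oplus\mathfrak n^-$. Then $W$ is the graph of a linear map $A:\mathfrak b\to\mathfrak n^-$. Let $\lambda:\mathbb G_m\to G$ be the sum of the positive coroots. Its weights are $\ge0$ on $\mathfrak b$ and $<0$ on $\mathfrak n^-$. For $t\neq0$, the subspace $W_t=\lambda(t)^{-1}W$ is the graph of
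$$A_t=\operatorname{Ad}\lambda(t)^{-1}\circ A\circ\operatorname{Ad}\lambda(t).$$
Here the block of $A$ from weight $i\ge0$ to weight $j<0$ is multiplied by $t^{i-j}$, and $i-j>0$. Hence $A_t$ is polynomial in $t$, with $A_0=0$. Setting $W_0=\mathfrak b$, we obtain a closed subvariety
$$Y=\{(t,x)\in\mathbb A^1\times C:\ x\in W_t\}\subset\mathbb A^1\times\mathfrak g.$$

Let $Z$ be an irreducible component of $C\cap W$. It is a closed cone, so it contains $0$. Let $\widetilde Z\subset Y$ be the closure of
$$\{(t,\lambda(t)^{-1}z):\ t\neq0,\ z\in Z\}\cong\mathbb G_m\times Z.$$
Then $\widetilde Z$ is irreducible of dimension $\dim Z+1$. It contains $(t,0)$ for all $t\ne0$, and hence it contains $(0,0)$. By (F2), the zero set of $t$ on $\widetilde Z$ has dimension $\dim Z$. This zero set lies in $\{0\}\times(C\cap\mathfrak b)$, which proves (2). ∎

*Proof of Theorem C.* Lemmas 1 and 3 give $\dim\Sigma_{\mathcal O}(W_1,W_2)\le\dim G$ for every nilpotent orbit $\mathcal O$. By (F4), $\dim\Sigma(W_1,W_2)\le\dim G$. Equality holds because $\Sigma(W_1,W_2)$ contains $G\times\{0\}$. ∎

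## 4. Proof of Theorem A

It remains to make the standard symbol computation, as in [AGM]. Lie algebras and differential operators are now taken with complex coefficients. An operator $D$ annihilates $\xi$ if $\xi(Df)=0$ for all $f$.

For $x$ in the real Lie algebra, put
$$(l_xf)(g)=\frac{d}{ds}\Big|_{s=0}f(e^{-sx}g),\qquad (r_xf)(g)=\frac{d}{ds}\Big|_{s=0}f(ge^{sx}),$$
and extend $l$ and $r$ to the enveloping algebra $U(\mathfrak g)$. Identify $T^*G$ with $G\times\mathfrak g^*$ by right translations. The symbols of $l_x$ and $r_x$ at $(g,\alpha)$ are $-\langle\alpha,x\rangle$ and $\langle\alpha,\operatorname{Ad}(g)x\rangle$. Invariance of Haar measure gives
$$\pi(l_xf)=\pi(x)\pi(f),\qquad\pi(r_xf)=-\pi(f)\pi(x).\tag{3}$$

Let $(g,\alpha)\in\operatorname{SS}(\xi)$. We show that $(g,\alpha)\in S$.

Take $x\in\mathfrak h_1$ and $y\in\mathfrak h_2$. By (3) and the equivariance of $\phi_1$ and $\phi_2$, there are scalars $a,b$ such that $l_x-a$ and $r_y-b$ annihilate $\xi$. Hence
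$$\langle\alpha,\mathfrak h_1\rangle=0,\qquad\langle\alpha,\operatorname{Ad}(g)\mathfrak h_2\rangle=0.$$

Next let $P$ be a nonzero homogeneous invariant polynomial of positive degree on $\mathfrak g^*$. Its symmetrization $z\in U(\mathfrak g)$ is $G$-invariant, and $l_z$ has principal symbol $\pm P(\alpha)$.

Let $K\subset G(\mathbb R)$ be a maximal compact subgroup. The Harish-Chandra module of $\pi$ is generated by a finite sum $E$ of $K$-isotypic components. The space $E$ is finite-dimensional and $z$-stable, so $q(z)E=0$ for some nonconstant monic polynomial $q$. Since $z$ is central, $q(z)$ kills the Harish-Chandra module, and by density it kills $\pi$. By (3), $q(l_z)$ annihilates $\xi$. Its principal symbol is $\pm P(\alpha)^{\deg q}$, so $P(\alpha)=0$.

Applying this to the coefficients of the characteristic polynomial on $V$ shows that $\alpha$ is nilpotent. Thus $\operatorname{SS}(\xi)\subset S$, and Theorem B gives
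$$\dim\operatorname{SS}(\xi)\le\dim G.$$

Finally, $\operatorname{SS}(\xi)$ is the characteristic variety of the cyclic $D$-module generated by $\xi$. Bernstein's inequality [HTT, §2.3] says that the characteristic variety of a nonzero coherent $D$-module on a smooth irreducible variety $X$ has dimension at least $\dim X$. So equality holds when $\xi\neq0$. ∎

## 5. Complements

These remarks are not needed for the proofs above.

**The open set of [AGM, Corollary C].** The projectivization of $S$ is closed in $G\times\mathbb P(\mathfrak g^*)$ and has dimension less than $\dim G$. Its image in $G$ is therefore a proper closed subset. So the set of $g$ with $S\cap T_g^*G=\{(g,0)\}$ is open and dense.

**Arbitrary subspaces.** For any subspace $W\subset\mathfrak g$, let $c(W)$ be the minimum of $\dim(W\cap\mathfrak n^-)$ over all Borel subalgebras $\mathfrak b^-$. Then $W$ contains a transverse subspace $W'$ of codimension $c(W)$. With $C$ and $d$ as in Lemma 3, (F2) and (2) give
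$$\dim(C\cap W)\le\dim(C\cap W')+c(W)\le d/2+c(W).$$
By Lemma 1, for all subspaces $W_1,W_2$,
$$\dim\Sigma(W_1,W_2)\le\dim G+c(W_1)+c(W_2).$$
For an algebraic subgroup $H$, the number $c(\mathfrak h^\perp)$ is the complexity of $G/H$. For that case compare [AG, Proposition 2.2.8].

**Finiteness of orbits.** The theorem of Brion and Vinberg [Br, Vi] says that a subgroup $H$ with an open orbit on $G/B$ has finitely many orbits there. We did not use it, and it follows from Theorem C.

Indeed, $\mathfrak h^\perp$ and $\mathfrak n$ are both transverse. The fibre of $\Sigma(\mathfrak h^\perp,\mathfrak n)$ over $g$ is $(\mathfrak h+g\mathfrak b)^\perp$, of dimension $\dim G-\dim HgB$. By Theorem C and (F1), the locally closed set $\{g:\dim HgB=j\}$ has dimension at most $j$. It is a disjoint union of locally closed double cosets of dimension $j$, so it contains only finitely many of them.

## Appendix. Finiteness of nilpotent orbits

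This argument is due to Richardson [Ri]. By complete reducibility, $\mathfrak{gl}(V)=\mathfrak g\oplus\mathfrak m$ with $\mathfrak m$ stable under $G$. Let $\Omega$ be one of the finitely many nilpotent conjugacy classes in $\mathfrak{gl}(V)$, and let $Z$ be an irreducible component of $\Omega\cap\mathfrak g$. Since $G$ is connected, $Z$ is $G$-stable. For $x\in Z$, the inclusion $[\mathfrak m,x]\subset\mathfrak m$ gives
$$T_xZ\subset[\mathfrak{gl}(V),x]\cap\mathfrak g=[\mathfrak g,x]=T_x(Gx).$$
Thus every orbit in $Z$ is dense, hence open, in $Z$. So $Z$ is a single orbit, and (F4) follows. ∎
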